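\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\norm}[1]{\lVert #1\rVert}
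\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\SF}{sf}

\title{The Localization Dichotomy in All Dimensions\\ and its Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which gapped Fermi projections on $\Z^d$ or $\R^d$ have an exponentially localized Wannier basis, in every dimension and without periodicity. For $d=2$ the only obstruction is the Chern number, in the continuum as on the lattice. For $d=3$ it is a spectral flow. We also find the exact moment condition under which a Wannier basis can be improved to an exponentially localized one. In particular, every two-dimensional insulator has a Wannier basis with uniformly bounded second moments, so the second moment clause of the localization dichotomy conjecture is false. The best possible pointwise decay in a two-dimensional Chern insulator is $|x|^{-2}$.
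\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a periodic insulator in two or three dimensions, an exponentially localized Wannier basis exists as soon as there is one with finite second moments, and this happens exactly when the Chern numbers vanish \cite{MPPT}. Marcelli, Monaco, Moscolari and Panati \cite{MMMP,MMP} conjectured that periodicity plays no role here. Their \emph{localization dichotomy conjecture}, in the form recorded in \cite{LS2}, says that the following are equivalent for a projection $P$ on $L^2(\R^2)$ with exponentially decaying kernel:
\begin{enumerate}
\item[(a)] $P$ has an exponentially localized Wannier basis;
\item[(b)] $P$ has a Wannier basis with uniformly bounded second moments;
\item[(c)] the Chern marker of $P$ exists and vanishes.
\end{enumerate}
Bols \cite{Bols} recently proved the lattice version of (a)$\Leftrightarrow$(c): an exponentially local projection on $l^2(\Z^2)\otimes\C^n$ satisfies (a) if and only if its Chern number is zero.

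We extend this theorem to all dimensions and to the continuum, and we settle the rest of the conjecture. Theorem \ref{thm:dichotomy} characterizes (a) in any dimension. It gives (a)$\Leftrightarrow$(c) on $\R^2$, and an explicit criterion in three dimensions, where the vanishing of averaged Chern numbers is not enough. Theorem \ref{thm:threshold} shows that, for $d\ge2$ and a doubling weight $G$, bounded $G$-moments imply (a) precisely when
$$
\sum_{x\in\Z^d}\frac1{G(|x|)}<\infty .
$$
For $d=2$ and $G(r)=1+r^2$ the series diverges, and (b) turns out to hold for \emph{every} $P$. The conjecture is therefore false as stated. It becomes true if the Wannier functions in (b) are required to have a common envelope with finite second moment. This follows from Theorem \ref{thm:pointwise}, which identifies the optimal pointwise decay in non-periodic Chern insulators.

\subsection{Strategy of proof}

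An exponentially localized Wannier basis exists if and only if a local partial isometry maps an \emph{atomic} projection, spanned by orbitals sitting on single sites, onto $P$ (Proposition \ref{prop:wannier}). $K$-theory can only provide such a map after atomic orbitals have been added to both sides. We show that the added orbitals can be removed again (Proposition \ref{prop:cancel}). They are removed one sparse subset at a time, and each step comes down to counting dimensions in the balls of a Vitali cover.

To decide the $K$-theoretic question we use the projected Dirac operators $D_a=P\,\gamma\cdot(X-a)\,P$, regarded as a function of the base point $a$. By Kasparov's equivariant Bott periodicity this family determines the class of $P$. The atomic classes are those whose family is trivial over the faces of a tiling by unit cubes. We trivialize the family one skeleton at a time. The obstructions are bounded differential forms, taken modulo differentials of bounded forms.

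When the series above diverges, we start from an incomplete orthonormal family of exponentially localized vectors. Each missing vector is absorbed into this family by an infinite sequence of small rotations. Divergence of the series is what makes the resulting family complete.

\subsection{Relation to prior work}

Localized bases for non-periodic systems were constructed in one dimension in \cite{NN}, in higher dimensions under a gap hypothesis on the projected position operators in \cite{LSW}, and on $\Z^2$ in \cite{Bols}. Our proof does not use these results.

In the other direction, call a basis $s$-localized if its moments of order $2s$ are uniformly bounded. In two dimensions this forces the Chern marker to vanish for $s>4$ by \cite{MMP} and for $s>1$ by \cite{LS2}. Both papers leave $s=1$ open. Exponential localization was deduced for $s>5/2$ in \cite{LS1}. Ludewig and Thiang \cite{LT} related Wannier bases to equivalence of projections in Roe algebras, and Rossi and Panati \cite{RP} showed that $s>d/2$ suffices for such an equivalence. The convergent half of Theorem \ref{thm:threshold} combines their estimate with the truncation argument of \cite[Sect.~7]{Bols}.

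The divergent half has an important precedent. Bourgain \cite{Bou} constructed an orthonormal basis of $L^2(\R)$ with uniformly bounded second moments in phase space, and the exponent cannot be raised \cite{GM}. The short-time Fourier transform with Gaussian window identifies $L^2(\R)$ with the lowest Landau level, so his basis already contradicts (b)$\Rightarrow$(c), although we have not seen this pointed out. The idea of spreading a missing vector over many localized ones is his. Our construction applies to every insulator that fills space and reaches the exact threshold.

The cancellation argument follows the stable rank method of Rieffel \cite{Rie}. Uniform Roe algebras were applied to insulators by Kubota \cite{Kub}. Their $K$-groups for $\Z^d$ were computed by Fanning and Aktas \cite{FA}, who also compare integer and real coefficients, as we do in Section \ref{sec:skeleta}. The operators $D_a$ are the `spatial localizers' used in \cite{GWCB} to locate Wannier centres. For periodic Chern insulators, Wannier functions with decay $|x|^{-2}$ are constructed in \cite{BTY}.

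\paragraph{Organization of the paper.}
The results are stated in Section \ref{sec:setup}. Section \ref{sec:locality} expresses Wannier bases through equivalence of projections, and Section \ref{sec:cancel} proves cancellation. Section \ref{sec:dirac} completes the proof of the dichotomy. Section \ref{sec:moments} constructs bases with bounded moments, and Section \ref{sec:pointwise} treats pointwise decay.

\section{Setup and main results}\label{sec:setup}

All our Hilbert spaces are separable and come with a decomposition $\cH=\bigoplus_{x\in\Z^d}\cH_x$. We write $1_Z$ for the projection onto the sites in a set $Z$, $|\psi(x)|$ for the norm of a component of a vector, and $T(x,y)=1_xT1_y$ for the blocks of an operator. Balls $B(x,r)$ are closed and Euclidean, and $Z^{(r)}$ is the $r$-neighbourhood of $Z$.

A bounded operator $T$ between two such spaces is \emph{banded}, of width $R$, if $T(x,y)=0$ for $|x-y|>R$. It is \emph{local} if it is a norm limit of banded operators. It is \emph{exponentially local} if $\norm{T(x,y)}\le Ce^{-\mu|x-y|}$ for some $C,\mu>0$. By the Schur test, exponentially local operators are local. Each of the three classes is closed under sums, products and adjoints.

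By a \emph{Fermi projection} we mean a non-zero exponentially local orthogonal projection $P$ on $l^2(\Z^d)\otimes\cK$ such that $\sup_x\Tr P(x,x)<\infty$. For $\cK=\C^n$ this is the setting of \cite{Bols}. For $\cK=L^2([0,1)^d)$ it includes all projections on $L^2(\R^d)$ whose integral kernel is bounded by $Ce^{-\mu|x-y|}$, which is the setting of \cite{MMP,LS2}.

Given the constants $C,\mu$ of $P$, fix $\ep>0$ with $\sum_{y\in\Z^d}\min\{\ep,Ce^{-\mu|y|}\}\le1/4$, and call
$$
Y=\{x\in\Z^d:\ \norm{P(x,x)}>\ep\}
$$
the \emph{support} of $P$. A set is \emph{near} $Y$ if it lies in some $Y^{(r)}$. A property holds \emph{far from} $Y$ if it holds outside some $Y^{(r)}$. By Lemma \ref{lem:occupied} these notions do not depend on $\ep$. We say that $P$ \emph{fills space} if $\Z^d$ is near $Y$, that is, if the material has no arbitrarily large holes. Conditions imposed far from $Y$ are then void.

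\subsection{Chern number and Chern forms}

Let $X_1,\dots,X_d$ be the position operators of $\Z^d$. For $d=2$ and $a\in\R^2\setminus\Z^2$ let $F_a$ be the phase of $(X_1-a_1)+i(X_2-a_2)$. The commutator of $F_a$ with a local operator that has compact blocks is compact. Hence the \emph{Chern number}
$$
\Ch(P)=\ind\big(PF_aP:\Ran P\to\Ran P\big)
$$
is well defined, additive over orthogonal sums, and invariant under conjugation by local partial isometries. On $L^2(\R^2)$, using the continuous position operators instead changes $PF_aP$ by a compact operator.

In general let $d'=d$ if $d$ is odd and $d'=d+1$ if $d$ is even. In the even case we identify $\R^d$ with $\R^d\times\{0\}\subset\R^{d'}$ and put $X_{d+1}=0$. Let $\gamma_1,\dots,\gamma_{d'}$ be anticommuting self-adjoint unitaries acting irreducibly on a space $S$. Fix a smooth non-decreasing function $f$ with $f=0$ on $(-\infty,-1/4]$ and $f=1$ on $[1/4,\infty)$. For $a\in\R^{d'}$ define
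\begin{equation}\label{eq:dirac}
D_a=P\sum_{j=1}^{d'}\gamma_j(X_j-a_j)\,P,\qquad u_a=e^{2\pi if(D_a)}\qquad\text{on }\Ran P\otimes S,
\end{equation}
and extend the \emph{Dirac unitary} $u_a$ by the identity. Since $[X_j,P]$ is bounded, $D_a$ is self-adjoint on its natural domain. By Lemma \ref{lem:admissible}, $u_a-1$ has uniformly bounded rank, depends smoothly on $a$, and vanishes far from $Y$. For odd $m$ we obtain closed bounded forms $\Omega_m=\Tr(u^{-1}\dd u)^m$ on $\R^{d'}$.

\begin{definition}\label{def:forms}
For $0\le q\le d$ with $q\equiv d\pmod 2$, the \emph{Chern form} $\omega_q$ is the $q$-form on $\R^d$ given by $\Omega_q$ if $d$ is odd, and by the integral of $\Omega_{q+1}$ over $a_{d+1}\in\R$ if $d$ is even. We call $\omega_q$ \emph{trivial} if $\omega_q=\dd\eta$ for a smooth bounded form $\eta$ that vanishes far from $Y$. For $q=0$ this means $\omega_0=0$.
\end{definition}

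We write $\SF(a,b)$ for the \emph{spectral flow}, the net number of eigenvalues of $D$ that pass from $(-\infty,0)$ to $[0,\infty)$ along a path from $a$ to $b$. It does not depend on the path, see \eqref{eq:flow}.

\subsection{Localized Wannier bases}

A \emph{weight} is a non-decreasing unbounded function $G:[0,\infty)\to[1,\infty)$. It is \emph{doubling} if $\sup_rG(2r)/G(r)<\infty$.

\begin{definition}
A \emph{Wannier basis} for $P$ is an orthonormal basis $\{w_\al\}$ of $\Ran P$ together with centres $x_\al\in\Z^d$. It is \emph{exponentially localized} if $|w_\al(x)|\le Ce^{-\mu|x-x_\al|}$ for some $C,\mu>0$ and all $\al,x$. It is \emph{$G$-localized} if
$$
\sup_\al\sum_xG(|x-x_\al|)\,|w_\al(x)|^2<\infty .
$$
\end{definition}

A \emph{configuration} is a set $\cA$ with a map $\al\mapsto x_\al\in\Z^d$ whose fibres have uniformly bounded size. This map decomposes $l^2(\cA)$ over $\Z^d$. We call the identity $I_\cA$ of $l^2(\cA)$ an \emph{atomic} projection. Two local projections are \emph{equivalent}, $P\sim Q$, if $P=VV^*$ and $Q=V^*V$ for a local operator $V$.

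\subsection{Main results}

\begin{theorem}\label{thm:dichotomy}
Let $P$ be a Fermi projection in dimension $d\ge1$ with support $Y$. Consider the statements:
\begin{enumerate}
\item[(i)] $P$ has an exponentially localized Wannier basis.
\item[(ii)] $P\oplus I_\cB\sim I_\cA$ for some configurations $\cA,\cB$ located near $Y$.
\item[(iii)] The Chern forms $\omega_q$ with $q<d$ are trivial.
\end{enumerate}
Then (i) and (ii) are equivalent and imply (iii). If $d\le4$, or if $P$ fills space, all three are equivalent.
\end{theorem}

Condition (ii) depends only on a $K$-theory class of $P$. For $d\ge5$ and projections that do not fill space, we do not claim that the Chern forms suffice to test it.

\begin{corollary}\label{cor:low}
A Fermi projection $P$ has an exponentially localized Wannier basis if and only if
\begin{enumerate}
\item for $d=2$: $\Ch(P)=0$;
\item for $d=3$: $\SF(a,b)$ is bounded on $\R^3\times\R^3$ and vanishes when $a$ and $b$ are both far from $Y$.
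\end{enumerate}
\end{corollary}

By \cite{MMP}, the Chern marker equals the index, up to a sign convention, whenever it exists, and it exists and vanishes under (a). So item 1 proves (a)$\Leftrightarrow$(c).

\begin{theorem}\label{thm:threshold}
Let $P$ be a Fermi projection in dimension $d$ and let $G$ be a weight.
\begin{enumerate}
\item If $\sum_{x\in\Z^d}1/G(|x|)<\infty$ and $P$ has a $G$-localized Wannier basis, then $P$ has an exponentially localized one.
\item If $\sum_{x\in\Z^d}1/G(|x|)=\infty$, $G$ is doubling and $P$ fills space, then $P$ has a $G$-localized Wannier basis. For $d=2$ this holds whether or not $P$ fills space.
\end{enumerate}
\end{theorem}

In every dimension $d\ge2$ there are Fermi projections that fill space and have no exponentially localized basis (Remark \ref{rem:stack}). So $s$-localization implies exponential localization exactly for $s>d/2$. In the plane a weight growing like $r^2\log r$ says nothing about $\Ch(P)$, while $r^2(\log r)^{1+\delta}$ with $\delta>0$ forces $\Ch(P)=0$.

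\begin{theorem}\label{thm:pointwise}
Let $P$ be a Fermi projection in dimension two.
\begin{enumerate}
\item $P$ has a Wannier basis with $|w_\al(x)|\le C(1+|x-x_\al|)^{-2}$.
\item Suppose $P$ has a Wannier basis with $|w_\al(x)|\le g(x-x_\al)$, where $g:\Z^2\to[0,\infty)$ satisfies $\sum_{|y|\ge R}g(y)^2=o(R^{-2})$. Then $\Ch(P)=0$.
\end{enumerate}
\end{theorem}

The hypothesis of item 2 holds if $g(y)=o(|y|^{-2})$, and also if $\sum_y|y|^2g(y)^2<\infty$.

\section{Locality and equivalence of projections}\label{sec:locality}

\subsection{Polar decomposition}

The first lemma is a standard Combes--Thomas argument.

\begin{lemma}\label{lem:polar}
Let $Q$ be a projection and let $T=TQ$ satisfy $T^*T\ge cQ$ with $c>0$. If $T$ and $Q$ are local, then $V=T(T^*T+Q^\perp)^{-1/2}$ is a local partial isometry from $\Ran Q$ onto $\Ran T$. If $T$ and $Q$ are exponentially local, so is $V$.
\end{lemma}

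\begin{proof}
Write $T^*T+Q^\perp=\lambda(1-H)$ with $\lambda>0$ and $\norm H<1$. The binomial series shows that $(1-H)^{-1/2}$ is local. In the exponentially local case, the Schur test gives
$$
\norm{e^{\nu\varphi}He^{-\nu\varphi}-H}\le\sum_yCe^{-\mu|y|}(e^{\nu|y|}-1)
$$
for every bounded real $1$-Lipschitz function $\varphi$. For small $\nu>0$ the binomial series therefore bounds $\norm{e^{\nu\varphi}(1-H)^{-1/2}e^{-\nu\varphi}}$ uniformly in $\varphi$. The choice $\varphi=\min\{|\cdot-y|,|x-y|\}$ yields $\norm{(1-H)^{-1/2}(x,y)}\le C'e^{-\nu|x-y|}$.
\end{proof}

\begin{lemma}\label{lem:close}
Local projections with $\norm{P-Q}<1$ are equivalent. An equivalence between exponentially local projections can be implemented by an exponentially local partial isometry.
\end{lemma}

\begin{proof}
For the first claim, $QPQ$ and $PQP$ are invertible on $\Ran Q$ and $\Ran P$, so $T=PQ$ maps $\Ran Q$ bijectively onto $\Ran P$. For the second, let $P=VV^*$ and $Q=V^*V$, choose a banded $V_0$ with $\norm{V-V_0}<1$, and put $T=PV_0Q$. Then $\norm{V^*T-Q}<1$, so $T$ is again such a bijection. In both cases apply Lemma \ref{lem:polar}.
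\end{proof}

Let $E$ be a local projection and let $J:l^2(\cB)\to\Ran E$ be local and bounded below. Put $\coker J=E-J(J^*J)^{-1}J^*$. Lemma \ref{lem:polar} gives $\coker J\oplus I_\cB\sim E$. By Lemma \ref{lem:close}, the equivalence class of $\coker J$ is constant along norm-continuous paths of such operators.

\subsection{The support}

\begin{lemma}\label{lem:lattice}
A Fermi projection $P$ with support $Y$ is equivalent to an exponentially local projection $P'$ on $l^2(Y)\otimes\C^n$ for some $n$.
\end{lemma}

\begin{proof}
Let $\pi_x$ be the spectral projection of $P(x,x)$ for $(\ep,\infty)$, and $\pi=\bigoplus_x\pi_x$. Then $\pi_x=0$ for $x\notin Y$, and the rank of $\pi_x$ is at most $\ep^{-1}\Tr P(x,x)\le n$. Since $\norm{P1_x\pi^\perp}^2\le\ep$, the blocks of $\pi^\perp P\pi^\perp$ are bounded by $\min\{\ep,Ce^{-\mu|x-y|}\}$. The Schur test gives $\norm{P\pi^\perp P}=\norm{\pi^\perp P\pi^\perp}\le1/4$. Apply Lemma \ref{lem:polar} to $T=\pi P$, and embed each $\Ran\pi_x$ in $\C^n$.
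\end{proof}

Say that a local projection $P$ \emph{occupies} a set $Z_0\subset\Z^d$, with radius $r$, if $\inf_{z\in Z_0}\norm{P1_{B(z,r)}}>0$. A set is \emph{$L$-separated} if its points are at mutual distance at least $L$.

\begin{lemma}\label{lem:occupied}
\begin{enumerate}
\item Equivalent projections occupy the same sets. A Fermi projection occupies exactly the sets near its support.
\item Suppose $P$ occupies $Z_0$ with radius $r$. There is $L\in\N$ such that for each $L$-separated $Z\subset Z_0$ there is a local isometry from $l^2(Z)$ into the closure of $\Ran(P1_{Z^{(r)}})$. It is exponentially local if $P$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $P=VV^*$, $Q=V^*V$, and $\norm{V^*1_{B(z,r)}}=\norm{P1_{B(z,r)}}\ge c>0$. If $V$ is within $c/2$ of an operator of width $R$, then
$$
\norm{Q1_{B(z,r+R)}}=\norm{1_{B(z,r+R)}V^*}\ge c/2 .
$$
A Fermi projection occupies $Y$, hence every set near $Y$. The projection $P'$ of Lemma \ref{lem:lattice} occupies no other sets.

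2. Choose unit vectors $\xi_z$ supported in $B(z,r)$ with $\langle\xi_z,P\xi_z\rangle\ge c>0$. Choose a self-adjoint $P_0$ of some width $R$ with $\norm{P-P_0}\le c/4$, and take $L>2r+R$. Then $\Xi e_z=\xi_z$ defines a banded isometry on $l^2(Z)$, and $\Xi^*P_0\Xi$ is diagonal with entries at least $3c/4$. So $\Xi^*P\Xi\ge c/2$, and Lemma \ref{lem:polar} applies to $T=P\Xi$.
\end{proof}

\subsection{From summable to exponential localization}

Suppose a Wannier basis has $\norm{1_{B(x_\al,r)}w_\al}^2\ge1/2$ for some $r$ and all $\al$. Then at most $2\Tr(1_{B(x,r)}P1_{B(x,r)})$ of its centres equal $x$, so the centres form a configuration (compare \cite[Lemma 2.1]{LS2}). This applies to every notion of localization in this paper.

\begin{proposition}\label{prop:wannier}
For a Fermi projection $P$ the following are equivalent:
\begin{enumerate}
\item $P$ has an exponentially localized Wannier basis.
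\item $P$ has a $G$-localized Wannier basis for some weight with $\sum_x1/G(|x|)<\infty$.
\item $P\sim I_\cA$ for some configuration $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 implies item 2 with $G(r)=(1+r)^{d+1}$. Assume item 2, and let $M$ bound the moments. Let $\Phi e_\al=w_\al$ be the associated isometry from $l^2(\cA)$ onto $\Ran P$. Let $\Phi_R$ be obtained by cutting each $w_\al$ off outside $B(x_\al,R)$. For finitely supported $\xi$, Cauchy--Schwarz gives, as in \cite{RP},
\begin{align*}
\norm{(\Phi-\Phi_R)\xi}^2
&\le\sum_x\Big(\sum_{\al:\,|x-x_\al|>R}\frac1{G(|x-x_\al|)}\Big)\sum_\al G(|x-x_\al|)|w_\al(x)|^2|\xi_\al|^2\\
&\le CM\norm\xi^2\sum_{|y|>R}\frac1{G(|y|)} .
\end{align*}
So $\Phi$ is local, which is item 3. Given item 3, Lemma \ref{lem:close} provides an exponentially local isometry $V$ from $l^2(\cA)$ onto $\Ran P$. The vectors $Ve_\al$ form the basis required in item 1.
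\end{proof}

This proves item 1 of Theorem \ref{thm:threshold}.

\section{Cancelling atomic orbitals}\label{sec:cancel}

The goal of this section is the following result.

\begin{proposition}\label{prop:cancel}
Let $P$ be a local projection which occupies the positions of two configurations $\cA$ and $\cB$. If $P\oplus I_\cB\sim I_\cA$, then $P$ is equivalent to an atomic projection.
\end{proposition}

Throughout the section $k=4\cdot3^d$.

\subsection{A stable rank bound}

\begin{lemma}\label{lem:rank}
Let $N\subset\Z^d$. Every local operator $T:l^2(N)\to l^2(N)\otimes\C^k$ is a norm limit of local operators that are bounded below.
\end{lemma}

\begin{proof}
We may assume that $T$ is banded of width $R\ge1$. Let $n(x,r)=|N\cap B(x,r)|$, so that $n(x,r)\le(3r)^d$ for $r\ge1$. Fix $m$ with $2^m>(3R)^d$. Each $x\in N$ has a radius $r_x\in\{R,3R,\dots,3^{m-1}R\}$ with
$$
n(x,3r_x)\le2\cdot3^d\,n(x,r_x).
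$$
Indeed, otherwise $(2\cdot3^d)^m\le n(x,3^mR)\le(3^{m+1}R)^d$, against the choice of $m$.

Going through the possible radii in decreasing order, select a maximal disjoint family of balls $B(x_i,r_i)$ among the $B(x,r_x)$. Every $B(x,r_x)$ meets a selected ball of at least the same radius. Hence there is a partition $N=\bigsqcup_iN_i$ with $N_i\subset B(x_i,3r_i)$.

The operator $T^*$ maps $l^2(N\cap B(x_i,r_i))\otimes\C^k$ into $l^2(N\cap B(x_i,3r_i))$. The first space has dimension at least $2n(x_i,3r_i)$. So the kernel of $T^*$ in it has dimension at least $n(x_i,3r_i)\ge|N_i|$, and we can choose an isometry $W_i$ from $l^2(N_i)$ into this kernel. The selected balls are disjoint and have bounded radii, so $W=\bigoplus_iW_i$ is a banded isometry with $T^*W=0$. For every $t>0$ we get $(T+tW)^*(T+tW)=T^*T+t^2\ge t^2$.
\end{proof}

\begin{lemma}\label{lem:onestep}
Let $E,F$ be local projections and $N\subset\Z^d$. Suppose there is a local isometry $\Xi:l^2(N)\otimes\C^k\to\Ran E$. If $E\oplus I_N\sim F\oplus I_N$, then $E\sim F$.
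\end{lemma}

\begin{proof}
Restrict the equivalence to the summand $l^2(N)$ on the right. This gives a local isometry $(T,U):l^2(N)\to\Ran E\oplus l^2(N)$ whose cokernel is equivalent to $F$. By Lemma \ref{lem:rank} there is a local $T_1$, bounded below, with $\norm{T_1-\Xi^*T}<1$. Put $T'=T+\Xi(T_1-\Xi^*T)$. Then $\norm{T'-T}<1$, and $T'$ is bounded below because $\Xi^*T'=T_1$. The polygonal path
$$
(T,U)\longrightarrow(T',U)\longrightarrow(T',1)\longrightarrow(0,1)
$$
therefore consists of operators that are bounded below. Its endpoint has cokernel $E$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cancel}}

By hypothesis $P$ is equivalent to the cokernel of a local isometry $l^2(\cB)\to l^2(\cA)$. Take a banded operator $J$ at distance less than one from this isometry. The segment between the two consists of operators that are bounded below, so we may replace $P$ by $\coker J$.

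By Lemma \ref{lem:occupied}, this new $P$ occupies the positions of $\cA\sqcup\cB$ with some radius $r$. Let $L$ be given by item 2 of that lemma. Let $R\ge\max\{r,1\}$ be at least the width of $J$, and put $\rho=k(L+R)$.

Join two points of $\cA\sqcup\cB$ if their positions are at distance at most $R$. Then $J$, and hence $P$, is block diagonal with respect to the connected components. Call a component small if its diameter is at most $2\rho$, and large otherwise. The part of $P$ on the small components is equivalent to an atomic projection: choose an orthonormal basis in each block and centre it at a point of the component. We may therefore discard the small components and assume that all components are large. The isometries of Lemma \ref{lem:occupied} for sets of points in large components take values in the large components, because $R\ge r$.

Since $J$ is injective, every finite subset of $\cB$ has at least as many neighbours in $\cA$ as it has elements. The marriage theorem for locally finite graphs \cite{Hall} gives an injection $\cB\to\cA$ that moves positions by at most $R$. With $\cC$ the complement of its image, we have
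\begin{equation}\label{eq:stable}
P\oplus I_\cB\sim I_\cA\sim I_\cC\oplus I_\cB .
\end{equation}

Partition $\cB$ into finitely many $(2\rho+L)$-separated sets $N_1,\dots,N_m$. From any $x\in N_j$ there is a path in its component that leaves $B(x,\rho)$. Its steps have length at most $R$. So for $i=0,\dots,k-1$ it contains a point $z_{x,i}$ with
$$
i(L+R)\le|z_{x,i}-x|\le i(L+R)+R .
$$
For fixed $j$ the points $z_{x,i}$ are $L$-separated, and $|z_{x,i}-x|\le\rho$. Lemma \ref{lem:occupied} thus provides a local isometry $l^2(N_j)\otimes\C^k\to\Ran P$. Lemma \ref{lem:onestep} now cancels $I_{N_1},\dots,I_{N_m}$ from \eqref{eq:stable} one after the other, which leaves $P\sim I_\cC$. \qed

\section{Dirac unitaries and the Chern forms}\label{sec:dirac}

Fix a Fermi projection $P$ with support $Y$, and let $P'$ be as in Lemma \ref{lem:lattice}. We use three $C^*$-algebras, and suppress finite matrix indices.
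\begin{itemize}
\item $\fD$ is the closure of the bounded functions on $\Z^d$ supported near $Y$. Its $K_0$-group consists of the bounded integer functions supported near $Y$, and $K_1(\fD)=0$.
\item $\fA=\fD\rtimes\Z^d$ is the closure of the banded operators on $l^2(\Z^d)$ supported near $Y$.
\item $\fJ$ is the closure, in the supremum norm, of the bounded uniformly continuous families $(T_a)_{a\in\R^{d'}}$ of operators on $l^2(\Z^d)$ which vanish for $a$ far from $Y$ and satisfy $T_a=1_{B(a,r)}T_a1_{B(a,r)}$ for some $r$ and all $a$.
\end{itemize}
The projections $1_{Y^{(r)}}$ form an approximate unit of $\fA$. So two projections have the same class in $K_0(\fA)$ if and only if they become equivalent after adding copies of some $1_{Y^{(r)}}$. It follows that
\begin{equation}\label{eq:K}
\text{(ii) of Theorem \ref{thm:dichotomy} holds}\iff[P']\in\operatorname{im}\big(K_0(\fD)\to K_0(\fA)\big).
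\end{equation}

\subsection{The class of the Dirac unitary}

Call an invertible element $v\in1+\fJ$ \emph{admissible} if $v_a-1$ vanishes far from $Y$, is smooth in trace norm, and is bounded in trace norm together with each derivative. Mollifying in $a$ shows that admissible elements are dense among the invertibles. The formulas of Definition \ref{def:forms} assign bounded forms $\omega_q(v)$ to each admissible $v$.

\begin{lemma}\label{lem:admissible}
Conjugation by a partial isometry independent of $a$ turns the Dirac unitary of $P$ into an admissible family $u$. It has the same class in $K_1(\fJ)$ as the Dirac unitary of $P'$.
\end{lemma}

\begin{proof}
Let $V$ be an exponentially local partial isometry from $\Ran P'$ onto $\Ran P$. Then $V^*D_aV=P'\gamma\cdot(X-a)P'+H$, where $H=V^*[\gamma\cdot X,V]P'$ is bounded, self-adjoint and independent of $a$. Consider $D_a^t=P'\gamma\cdot(X-a)P'+tH$ on $\Ran P'\otimes S$ for $t\in[0,1]$, and let $E_a$ be its spectral projection for $[-1,1]$. A unit vector $\psi\in\Ran E_a$ satisfies
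$$
\norm{|X-a|\psi}=\norm{\gamma\cdot(X-a)\psi}\le1+\norm H+\norm{[\gamma\cdot X,P']}=:M .
$$
Hence $\norm{1_{B(a,r)}^\perp E_a}\le M/r$. Taking $r=2M$ shows that the rank of $E_a$ is uniformly bounded, and that $E_a=0$ if $\dist(a,Y)>2M$.

The function $h=e^{2\pi if}-1$ is smooth and supported in $[-1/4,1/4]$. The operator $D^t_a$ depends on $(a,t)$ through an affine bounded perturbation. By Fourier inversion and Duhamel's formula, $h(D_a^t)$ is smooth in norm with bounded derivatives. Difference quotients of any fixed order have bounded rank, so the same is true in trace norm. By the bound on $1_{B(a,r)}^\perp E_a$, the family $h(D^t_a)$ is uniformly approximated by its products, on both sides, with Lipschitz cutoffs centred at $a$. Thus $1+h(D^t)$ is a continuous path of admissible families.
\end{proof}

\begin{lemma}\label{lem:transgression}
If admissible $v,v'$ have the same class in $K_1(\fJ)$, then $\omega_q(v)-\omega_q(v')$ is trivial.
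\end{lemma}

\begin{proof}
After adding identity blocks, $v$ and $v'$ are joined by a path of invertibles in $1+\fJ$. By density we may take a polygonal path $v_t$ with admissible vertices. Integrate the transgression formula
$$
\partial_t\Tr(v_t^{-1}\dd v_t)^m=m\,\dd\Tr\big(v_t^{-1}\partial_tv_t\,(v_t^{-1}\dd v_t)^{m-1}\big)
$$
over $t$. The resulting primitive is bounded and vanishes far from $Y$. For even $d$, integrate over $a_{d+1}$ as well.
\end{proof}

The deep input is Kasparov's equivariant Bott periodicity \cite{Kas}, a form of the Connes--Thom isomorphism \cite{FS}. It says the following. Let $\Z^d$ act by translations on $\R^{d'}$, with $d'$ odd. Then multiplication by $p\mapsto\gamma\cdot p$ on $C_0(\R^{d'})\otimes S$ defines an invertible element of $KK_1^{\Z^d}(\C,C_0(\R^{d'}))$. By descent, the same multiplier induces an isomorphism
\begin{equation}\label{eq:bott}
K_0(\mathfrak B\rtimes\Z^d)\longrightarrow K_1\big((\mathfrak B\otimes C_0(\R^{d'}))\rtimes\Z^d\big)
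\end{equation}
for every separable $\Z^d$-$C^*$-algebra $\mathfrak B$. This map is natural in $\mathfrak B$, so separability can be dropped by taking inductive limits.

\begin{proposition}\label{prop:bott}
There is an isomorphism $\Ind:K_0(\fA)\to K_1(\fJ)$ which sends the class of each exponentially local projection supported near $Y$ to the class of its Dirac unitary. In particular $\Ind[P']=[u]$.
\end{proposition}

\begin{proof}
We identify the terms of \eqref{eq:bott} for $\mathfrak B=\fD$. Let $\lambda_y$ denote translation by $y\in\Z^d$. Represent $(b\otimes\varphi)\lambda_y$, for $b\in\fD$ and $\varphi\in C_0(\R^{d'})$, by the family $a\mapsto b(X)\varphi(X-a)\lambda_y$. For each $a$ this is the regular representation along the orbit $\{(x,x-a):x\in\Z^d\}$. These orbits cover $\Z^d\times\R^{d'}$, so together the representations are faithful on the crossed product. The image is $\fJ$. Indeed, a family as in the definition of $\fJ$ has finitely many non-zero diagonals, and each of them, written as $p\mapsto\big(T_{x-p}(x,x-y)\big)_x$, lies in $C_0(\R^{d'},\fD)$.

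In this picture $\fA$ acts by constant families, and the Bott multiplier is $a\mapsto\gamma\cdot(X-a)$. An exponentially local projection has a bounded commutator with this multiplier. Its pairing with the Bott class is therefore given by the compression $D_a$, whose $K_1$-class is that of $e^{2\pi if(D_a)}$.
\end{proof}

For a configuration $\cA$, the Dirac unitary of $I_\cA$ is
\begin{equation}\label{eq:atomic}
a\longmapsto\bigoplus_{\al\in\cA}\beta(x_\al-a),\qquad\beta(p)=e^{2\pi if(\gamma\cdot p)} .
\end{equation}
Here $\beta$ is the Bott generator of $K_1(C_0(\R^{d'}))=\Z$, and $\beta(p)=1$ for $|p|\ge1/4$.

\subsection{Filtration by skeleta}\label{sec:skeleta}

Tile $\R^d$ by unit cubes centred at the lattice points. Let $\Sigma_q$ be the product of the $q$-skeleton with $\R^{d'-d}$. Let $\fJ_q$ be the algebra of restrictions of $\fJ$ to $a\in\Sigma_q$, so that $\fJ_d=\fJ$ and $\fJ_{-1}=0$. Put $\fI_q=\ker(\fJ_q\to\fJ_{q-1})$. Write $C^q$ for the group of bounded integer cellular $q$-cochains that vanish far from $Y$, and $\delta$ for the coboundary.

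There are $\binom dq$ translation classes of $q$-cells. Conjugating the family over each cell by the corresponding lattice translation identifies $\fI_q$ with a sum of $\binom dq$ copies of $C_0(\R^{q+d'-d})\otimes\fD\otimes\mathbb K$, where $\mathbb K$ denotes the compact operators. Hence
$$
K_1(\fI_q)=\begin{cases}C^q&\text{if }q\equiv d\pmod2,\\0&\text{otherwise,}\end{cases}
$$
and the two cases are exchanged for $K_0$. For $q\equiv d$ we use two classical facts. Both can be checked on one closed cell at a time, where they are statements of ordinary topological $K$-theory.
\begin{itemize}
\item The composition $K_0(\fI_{q-1})\to K_0(\fJ_{q-1})\to K_1(\fI_q)$, whose second arrow is the boundary map, equals $\pm\delta$ \cite{AH}. By exactness, $\delta C^{q-1}$ is sent to zero in $K_1(\fJ_q)$.
\item If $v$ is admissible and equals $1$ on a neighbourhood of $\Sigma_{q-1}$, its class in $K_1(\fI_q)$ is the cochain $\sigma\mapsto\kappa\int_\sigma\omega_q(v)$. The constant $\kappa\ne0$ depends only on $q$ and $d$. This is Bott's degree formula \cite{BS}.
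\end{itemize}

\begin{lemma}\label{lem:round}
Let $q\ge1$, and assume that $q\le2$ or that $P$ fills space. Suppose $c\in C^q$ equals $\delta b$ for a bounded real cochain $b$ that vanishes far from $Y$. Then $c\in\delta C^{q-1}$.
\end{lemma}

\begin{proof}
If $q=1$, all values of $b$ have the same fractional part, so $c=\delta\lfloor b\rfloor$. Let $q\ge2$. The reduction of $b$ modulo $\Z$ is a cocycle of positive degree on a contractible complex. So there is a $(q-2)$-cochain $t$ with values in $[0,1)$ such that $b'=b-\delta t$ is integer valued. It is bounded and $\delta b'=c$. If $P$ fills space we are done. If $q=2$, then $|\delta t|<1$ on every edge, so the integer $b'$ vanishes wherever $b$ does.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}}

\emph{(i)$\Leftrightarrow$(ii).} If (i) holds, then $P\sim I_\cA$ by Proposition \ref{prop:wannier}, and $\cA$ is near $Y$ by Lemma \ref{lem:occupied}. This is (ii) with $\cB=\emptyset$. The converse follows from Lemma \ref{lem:occupied} and Propositions \ref{prop:cancel} and \ref{prop:wannier}.

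\emph{(i)$\Rightarrow$(iii).} Since $P'\sim I_\cA$, the family $u$ has the same class as \eqref{eq:atomic}. The $q$-th Chern form of \eqref{eq:atomic} is a sum of translates, one for each $\al\in\cA$, of a single closed compactly supported form on $\R^d$. For $q=0$ this form is zero. For $0<q<d$ it has a compactly supported primitive, by the Poincar\'e lemma with compact supports. The sum of the translated primitives is bounded and vanishes far from $Y$. Lemma \ref{lem:transgression} gives (iii).

\emph{(iii)$\Rightarrow$(ii), if $d\le4$ or $P$ fills space.} We show by induction on $q\le d-1$ that $[u]$ restricts to zero in $K_1(\fJ_q)$. This is clear for $q=-1$. Assume it for $q-1$. If $q\not\equiv d$, then $K_1(\fI_q)=0$ and the claim follows by exactness.

Let $q\equiv d$. By exactness, $[u]$ comes from the ideal of families that vanish on $\Sigma_{q-1}$. After a periodic cutoff and a mollification, $[u]=[v]$ for an admissible $v$ that equals $1$ on a neighbourhood of $\Sigma_{q-1}$. The restriction of $[u]$ to $\Sigma_q$ is then the image of the cochain $c(\sigma)=\kappa\int_\sigma\omega_q(v)$. By (iii) and Lemma \ref{lem:transgression}, $\omega_q(v)$ is trivial. If $q=0$ this says $c=0$. Otherwise write $\omega_q(v)=\dd\eta$ and put $b(\tau)=\operatorname{Re}\,(\kappa\int_\tau\eta)$. Then $c=\delta b$ by Stokes' theorem. Lemma \ref{lem:round} applies, since $d\le4$ forces $q\le2$. So $c\in\delta C^{q-1}$, and its image in $K_1(\fJ_q)$ is zero. This completes the induction.

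It follows that $[u]$ is the image of an element of $K_1(\fI_d)=C^d$. Such an element is a bounded integer function on $\Z^d$ supported near $Y$. By \eqref{eq:atomic}, its image has the form $\Ind([I_\cA]-[I_\cB])$ with $\cA,\cB$ near $Y$. Since $\Ind$ is injective, $[P']=[I_\cA]-[I_\cB]$. By \eqref{eq:K} this is (ii). \qed

\subsection{Two and three dimensions}

\begin{proof}[Proof of Corollary \ref{cor:low}]
Put $\theta(a)=\Tr\big((f-1_{[0,\infty)})(D_a)\big)$. By the proof of Lemma \ref{lem:admissible}, $\theta$ is bounded and vanishes far from $Y$. We have $\det u_a=e^{2\pi i\theta(a)}$ and $\Omega_1=\dd\log\det u$. When an eigenvalue becomes non-negative, $\theta$ jumps by $-1$ and the spectral flow by $+1$. Their sum is thus continuous along a path, and
\begin{equation}\label{eq:flow}
\frac1{2\pi i}\int_a^b\Omega_1=\SF(a,b)+\theta(b)-\theta(a).
\end{equation}
For $d=3$ the only form in (iii) is $\omega_1=\Omega_1$. By \eqref{eq:flow}, it has a bounded primitive vanishing far from $Y$ exactly under the stated condition.

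For $d=2$ the only form is $\omega_0$. Take the Pauli matrices for the $\gamma_j$, let $a\in\R^2\setminus\Z^2$, and put $Z=(X_1-a_1)+i(X_2-a_2)$. Then
$$
D_{(a,t)}=\begin{pmatrix}-t&PZ^*P\\PZP&t\end{pmatrix},\qquad D_{(a,t)}^2=D_{(a,0)}^2+t^2 .
$$
As $t$ runs through $\R$, only the kernel of $D_{(a,0)}$ contributes to the spectral flow. So \eqref{eq:flow} gives $\omega_0=\pm2\pi i\ind(PZP)$. Since $[|Z|,P]$ is bounded, $PZP$ differs from $(PF_aP)(P|Z|P)$ by a bounded operator. The operator $P|Z|P$ is strictly positive on $\Ran P$ and has a compact inverse. Hence $\ind(PZP)=\Ch(P)$.
\end{proof}

The constant $\omega_0$ vanishes far from $Y$. In two dimensions we conclude that
\begin{equation}\label{eq:fills}
\Ch(P)\ne0\quad\Longrightarrow\quad P\text{ fills space.}
\end{equation}

\begin{remark}\label{rem:stack}
Let $P=\bigoplus_jP_j$ be a stack of layers on $\Z^2\times\{j\}$, each taken from a finite list of translation invariant Fermi projections. The bounded form $\omega_1$ is supported in the slabs $|a_3-j|\le1/4$, and its integral across the $j$-th slab is $\pm2\pi i\Ch(P_j)$. So $P$ has an exponentially localized Wannier basis if and only if
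$$
\sup_{m\le m'}\Big|\sum_{j=m}^{m'}\Ch(P_j)\Big|<\infty .
$$
This can fail even if the Chern layers have density zero.

A single Chern layer $P$ in $\Z^3$ has no such basis, because the flow across it is not zero. But $P\oplus I_{\Z^3}$ fills space and has bounded flow, so it does have one. The words `near $Y$' in (ii) therefore cannot be omitted.

For any even $d$, the form $\omega_0$ is a non-zero multiple of the index of the chiral part of $D_a$. There are periodic models for which this index, the top Chern number, is not zero \cite{PSB}. Stacking copies of such a model gives an example in dimension $d+1$ for which $\omega_1$ has no bounded primitive. So (i) fails for some space-filling projection in each dimension $d\ge2$.
\end{remark}

\section{Wannier bases with bounded moments}\label{sec:moments}

\begin{proof}[Proof of item 2 of Theorem \ref{thm:threshold}]
A doubling weight grows at most polynomially and satisfies $G(r+r')\le C(G(r)+G(r'))$. In particular, exponentially localized bases are $G$-localized. By \eqref{eq:fills} and Corollary \ref{cor:low}, this settles the case where $d=2$ and $P$ does not fill space. From now on $P$ fills space. We write $\norm\psi_z^2=\sum_xG(|x-z|)|\psi(x)|^2$.

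Lemma \ref{lem:occupied} gives an exponentially local isometry $\Xi:l^2(L\Z^d)\to\Ran P$ for some $L$. List $L\Z^d$ as $x_1,x_2,\dots$ with $|x_j|$ non-decreasing, and put $v_j=\Xi e_{x_j}$. Let $\psi=\sum_{i\in F}c_iv_i$ be a finite sum with $\sum|c_i|^2\le1$. Cauchy--Schwarz gives $|\psi(x)|^2\le C\sum_{i\in F}|c_i|^2e^{-\mu|x-x_i|}$, and therefore
\begin{equation}\label{eq:span}
\norm\psi_z^2\le C\max_{i\in F}G(|x_i-z|).
\end{equation}

The projection $Q=P-\Xi\Xi^*$ is exponentially local. Apply $Q$ to an orthonormal basis of vectors supported on single sites, and then apply the Gram--Schmidt procedure. This gives a finite or countable orthonormal basis $\{\phi_m\}$ of $\Ran Q$ with $\norm{\phi_m}_0<\infty$ for each $m$. No uniformity in $m$ is needed.

Define $\theta_j\in(0,\pi/2]$ by $\sin^2\theta_j=1/G(|x_j|)$. The hypothesis and the doubling property give $\sum_j\sin^2\theta_j=\infty$. We choose disjoint sets $J_m\subset\N$ such that
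\begin{equation}\label{eq:blocks}
\sum_{j\in J_m}\sin^2\theta_j=\infty,\qquad G(|x_j|)\ge\norm{\phi_m}_0^2\quad\text{for all }j\in J_m .
\end{equation}
To do so, run through a sequence in which each $m$ occurs infinitely often. At each step add to $J_m$ a finite block of integers over which $\sin^2\theta_j$ sums to at least one. Take this block beyond all earlier ones, and so far out that the second condition holds.

Fix $m$ and write $J_m=\{j_1<j_2<\dots\}$. Starting from $\eta_0=\phi_m$, define
$$
w_{j_n}=\cos\theta_{j_n}\,v_{j_n}+\sin\theta_{j_n}\,\eta_{n-1},\qquad
\eta_n=\cos\theta_{j_n}\,\eta_{n-1}-\sin\theta_{j_n}\,v_{j_n}.
$$
By induction, $w_{j_1},\dots,w_{j_n},\eta_n$ is an orthonormal basis of $V_n=\operatorname{span}\{\phi_m,v_{j_1},\dots,v_{j_n}\}$. For $\psi\in V_l$ and $n>l$ we have
$$
\langle\eta_n,\psi\rangle=\langle\eta_l,\psi\rangle\prod_{i=l+1}^n\cos\theta_{j_i},
$$
which tends to zero by \eqref{eq:blocks}. Hence $\{w_j\}_{j\in J_m}$ is an orthonormal basis of the closed span of $\phi_m$ and $\{v_j\}_{j\in J_m}$. Put $w_j=v_j$ if $j$ lies in no $J_m$. Then $\{w_j\}_{j\in\N}$ is an orthonormal basis of $\Ran P$.

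It remains to bound the moments. By \eqref{eq:span}, $\norm{v_j}_{x_j}\le C$. Let $j=j_n\in J_m$. The unit vector $\eta_{n-1}$ is a combination of $\phi_m$ and of vectors $v_i$ with $|x_i-x_j|\le2|x_j|$. By \eqref{eq:blocks},
$$
\norm{\phi_m}_{x_j}^2\le C\big(\norm{\phi_m}_0^2+G(|x_j|)\big)\le2C\,G(|x_j|).
$$
Together with \eqref{eq:span} and doubling, this gives $\norm{\eta_{n-1}}^2_{x_j}\le C'G(|x_j|)$ with $C'$ independent of $m$ and $n$. Finally,
$$
\norm{w_j}_{x_j}\le\norm{v_j}_{x_j}+G(|x_j|)^{-1/2}\norm{\eta_{n-1}}_{x_j}\le C+\sqrt{C'} .\qedhere
$$
\end{proof}

\section{Optimal pointwise decay in 2D}\label{sec:pointwise}

\subsection{Inverse square decay is always possible}

The idea is to carry the whole Chern number on a sparse copy of a periodic model.

\begin{proof}[Proof of item 1 of Theorem \ref{thm:pointwise}]
We first treat the two-band model of \cite{QWZ}, for which the decay estimate is a special case of \cite{BTY}. For $k\in\R^2/2\pi\Z^2$ let $\mathbf n(k)$ be the unit vector in the direction of
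$$
(\sin k_1,\ \sin k_2,\ 1+\cos k_1+\cos k_2).
$$
The analytic function $p(k)=\frac12(1+\mathbf n(k)\cdot\sigma)$, with $\sigma$ the Pauli matrices, defines a Fermi projection $p$ on $l^2(\Z^2)\otimes\C^2$. The map $\mathbf n$ takes the value $(0,0,-1)$ only at $k_0=(\pi,\pi)$, where it is a local diffeomorphism. So it has degree $\pm1$, and $\Ch(p)=\pm1$ by the index theorem of \cite{BES}. The complex conjugate of $p$ has the opposite Chern number.

Since $|p(k)e_1|^2=\frac12(1+\mathbf n_3(k))$ is comparable to $|k-k_0|^2$, the section $\chi=pe_1/|pe_1|$ satisfies $|\partial^\nu\chi(k)|\le C_\nu|k-k_0|^{-|\nu|}$ for all multi-indices $\nu$. Split $\chi$ by a smooth dyadic partition of unity around $k_0$ and integrate by parts three times. This bounds its Fourier coefficients by
$$
C\sum_{j\ge0}4^{-j}(1+2^{-j}|x|)^{-3}\le C'(1+|x|)^{-2}.
$$
The translates of this sequence of coefficients form a Wannier basis for $p$ with the required decay.

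Now let $P$ be arbitrary, with $c=\Ch(P)$. By Corollary \ref{cor:low} we may assume $c\ne0$, so $P$ fills space by \eqref{eq:fills}. Lemma \ref{lem:occupied} embeds $l^2(L_0\Z^2)$ in $\Ran P$ for some $L_0$. Grouping sites, we obtain an exponentially local isometry $\Xi:l^2(L\Z^2)\otimes\C^{2|c|}\to\Ran P$ for a multiple $L$ of $L_0$. Let $p_c$ be the direct sum of $|c|$ copies of $p$ or of its conjugate, placed on $L\Z^2$, such that $\Ch(p_c)=c$.

The operator $\Xi$ maps the basis of $p_c$ to a basis of $\Xi p_c\Xi^*$. Being exponentially local, it preserves the inverse square bound. The remainder $P-\Xi p_c\Xi^*$ is exponentially local and has Chern number zero, so it has an exponentially localized basis by Corollary \ref{cor:low}. The union of the two bases is the one we need.
\end{proof}

\subsection{Faster decay implies Chern triviality}

As in \cite[Sect.~8]{Bols}, we compare $F_a$ with a unitary that is diagonal in the Wannier basis. The compactness of the difference needs a finer estimate here, because $g$ need not be summable.

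\begin{proof}[Proof of item 2 of Theorem \ref{thm:pointwise}]
As $g$ is square summable, the centres form a configuration $\cA$. Identify $\R^2$ with $\C$, take $a=(\frac12,\frac12)$, and put $\varphi(x)=(x-a)/|x-a|$. Let $\Phi e_\al=w_\al$ and $Ue_\al=\varphi(x_\al)e_\al$. The operator $\Delta=F_a\Phi-\Phi U$ has entries
$$
\Delta(x,\al)=\big(\varphi(x)-\varphi(x_\al)\big)w_\al(x).
$$
We have $\Ch(P)=\ind(\Phi^*F_a\Phi)=\ind(U+\Phi^*\Delta)$, and $U$ is unitary. So it suffices to prove that $\Delta$ is compact.

Let $\Lambda_0=\{|x-a|<2\}$ and $\Lambda_i=\{2^i\le|x-a|<2^{i+1}\}$ for $i\ge1$. The blocks $\Delta_{ij}=1_{\Lambda_i}\Delta1_{\Lambda_j}$ have finite rank. By hypothesis,
$$
\ep_l:=2^l\Big(\sum_{|y|\ge2^{l-1}}g(y)^2\Big)^{1/2}\longrightarrow0 .
$$

Suppose $|i-j|\ge2$, and let $m=\max\{i,j\}$. Every entry of $\Delta_{ij}$ has $|x-x_\al|\ge2^{m-1}$. We bound the Hilbert--Schmidt norm by summing first over the index in the larger annulus:
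$$
\norm{\Delta_{ij}}^2\le C\,4^{\min\{i,j\}}\sum_{|y|\ge2^{m-1}}g(y)^2=C\,4^{-|i-j|}\ep_m^2 .
$$

Suppose $|i-j|\le1$. Every entry has $|x-x_\al|<2^{j+3}$ and $|\varphi(x)-\varphi(x_\al)|\le C2^{-j}|x-x_\al|$. The Schur test, followed by Cauchy--Schwarz on the shells $2^{l-1}\le|y|<2^l$, gives
$$
\norm{\Delta_{ij}}\le C\,2^{-j}\sum_{|y|<2^{j+3}}|y|\,g(y)\le C'\sum_{l=1}^{j+3}2^{l-j}\ep_l ,
$$
which tends to zero as $j\to\infty$.

In both cases $\norm{\Delta_{ij}}\le2^{-|i-j|}\ep'_{\max\{i,j\}}$ for a sequence $\ep'_m\to0$. By the Schur test in the indices $i,j$, the finite rank operators $\sum_{i,j\le m}\Delta_{ij}$ converge to $\Delta$ in norm.
\end{proof}

\end{document}
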